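# Grothendieck transformations from the stabilizer of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasselet, Schürmann and Yokura proved that a unital natural transformation of covariant theories which commutes with exterior products extends uniquely to a Grothendieck transformation $\widetilde{\mathbb F}\to\widetilde{\mathbb H}$ of associated bivariant theories. We give a short proof. Both theories are quotients of one object, the stabilizer of the graph of the given transformation. Existence then follows from the homomorphism theorem, and uniqueness from the maximality of the stabilizer. We also prove their uniqueness theorem for bivariant Chern classes over homology manifolds, without sheaf theory.

## 1. Statements and background

### Setting

We use bivariant theories with units in the sense of Fulton and MacPherson [FM, §2.2], and ignore gradings. The underlying category has a final object $pt$, fibre products, a class of confined maps, and a class of independent fibre squares. We write $\mathbb B(f)$ for the group attached to $f:X\to Y$, and $\mathbb B_*(X)=\mathbb B(X\to pt)$. An *independent base change* of $f$ is a map $h:Y'\to Y$ whose fibre square with $f$ is independent. We then put $X'=X\times_YY'$.

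Products are bilinear and associative, pushforwards and pullbacks are linear and functorial, and

$$f_*(a\bullet b)=f_*a\bullet b,\qquad h^*(a\bullet b)=h'^*a\bullet h^*b,\qquad h^*f_*a=f'_*h^*a .$$

The last two axioms refer to a pair of independent squares

$$\begin{array}{ccccc}
X'&\xrightarrow{\ f'\ }&Y'&\longrightarrow&Z'\\
\downarrow&&\ \ \downarrow{\scriptstyle h'}&&\ \downarrow{\scriptstyle h}\\
X&\xrightarrow{\ f\ }&Y&\xrightarrow{\ g\ }&Z.
\end{array}\tag{1}$$

**Convention.** In a diagram (1) of fibre squares, both squares are independent whenever $h$ is an independent base change of $gf$. The same holds whenever $h$ is an independent base change of $g$ and $f$ is confined.

This is automatic when all fibre squares are independent, as they are for Chern classes. It is assumed tacitly in [BSY], in both uses of diagram (5.2.1) in the proof of Theorem 5.2. Example 1 below shows that the theorem is false if the convention is omitted.

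A *subtheory* is a family of subgroups closed under the three operations. A *Grothendieck transformation* is a family of homomorphisms preserving them.

### The main theorem

Let $\mathbb F$ and $\mathbb H$ be bivariant theories, and let $c:\mathbb F_*\to\mathbb H_*$ be additive. Assume that $c$ commutes with confined pushforwards and exterior products, and that $c(1_{pt})=1_{pt}$. The exterior product is $\alpha\times\beta=h^*\alpha\bullet\beta$, for an independent base change $h:Y'\to pt$.

We recall the definitions of [BSY, §5]. A class $b\in\mathbb H(f)$ is a *pseudo-bivariant class* of $\alpha\in\mathbb F(f)$ if

$$c(h^*\alpha\bullet\beta)=h^*b\bullet c(\beta)\tag{2}$$

for all independent base changes $h:Y'\to Y$ of $f$ and all $\beta\in\mathbb F_*(Y')$. Let $\widetilde{\mathbb F}(f)$ be the set of all $\alpha$, and $\mathbb{PH}(f)$ the set of all $b$, that occur in such a pair. Write $b\sim b'$ if $h^*b\bullet c(\beta)=h^*b'\bullet c(\beta)$ for all such $h$ and $\beta$. Put $\widetilde{\mathbb H}=\mathbb{PH}/{\sim}$.

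**Theorem A** ([BSY, Theorems 5.2, 5.5, 5.7 and Remark 5.9]).

1. *With the induced operations, $\widetilde{\mathbb F}$, $\mathbb{PH}$ and $\widetilde{\mathbb H}$ are bivariant theories. Moreover $\widetilde{\mathbb F}_*=\mathbb F_*$ and $\widetilde{\mathbb H}_*=\operatorname{im}c$.*
2. *There is exactly one Grothendieck transformation $\widetilde\gamma:\widetilde{\mathbb F}\to\widetilde{\mathbb H}$ with covariant part $c$.*
3. *Let $\mathbb F'\subset\mathbb F$ be a subtheory with $\mathbb F'_*=\mathbb F_*$, and let $\gamma:\mathbb F'\to\mathbb H$ be a Grothendieck transformation with covariant part $c$. Then $\mathbb F'\subset\widetilde{\mathbb F}$, $\gamma(\mathbb F')\subset\mathbb{PH}$, and $\widetilde\gamma(\alpha)=[\gamma(\alpha)]$ for all $\alpha\in\mathbb F'$.*

The other principal result of [BSY], uniqueness of bivariant Chern classes over homology manifolds, is Theorem B in §3.

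### Previous work

The uniqueness question comes from [FM, §10.9]. Brasselet [B] constructed a bivariant Chern class for cellular morphisms of embeddable varieties. Yokura [Y1] proved uniqueness over smooth targets. Schürmann [S] proved an extension theorem for targets with suitable strong orientations, and noted that uniqueness holds over integral homology manifolds. Related results for operational theories are in [Y2, §3].

The simplest proof of Theorem A known to me is the direct verification in [BSY, §5]. Section 6 of that paper gives a second proof of uniqueness through operational theories, but it still relies on the constructions of §5. My numbering and comparisons refer to the arXiv version of [BSY].

### What is new

The theorems are those of [BSY]. The new point is to work with the pairs $(\alpha,b)$ satisfying (2) as a bivariant theory in their own right. They form the largest subtheory of $\mathbb F\times\mathbb H$ whose covariant part is the graph of $c$. This removes most of the original proof.

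| Step | In [BSY] | Here |
|---|---|---|
| $\widetilde{\mathbb F}$ and $\mathbb{PH}$ are theories | Three calculations involving $\mathbb F$, $\mathbb H$ and $c$ | Three one-line inclusions in a single theory |
| The operations descend to $\widetilde{\mathbb H}$ | Four further calculations | No calculation: we divide by the image of a kernel |
| Existence of $\widetilde\gamma$ | Choose representatives and check independence | A projection induces it |
| Uniqueness | A chain of nine equalities, or operational theories | Maximality, which also gives part 3 |

The passage from a subobject of a product to a map of quotients is the idea of Goursat's lemma. The three inclusions use the axioms in the same way as the construction of operational classes in [FM, §8]. Bivariant ideals are due to Annala; see [AY, Definition 3.4].

For Theorem B the gain is in the tools. A classical Mayer–Vietoris argument replaces derived categories, Verdier duality, and the comparison theorem and orientation criterion [FM, 7.3.4 and 7.3.2].

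## 2. Proof of Theorem A

An *ideal* of a bivariant theory is a subtheory closed under products, on either side, with arbitrary elements. The operations are linear or bilinear and the axioms are identities. So, exactly as for rings, images are subtheories, kernels are ideals, surjections carry ideals to ideals, and the quotient by an ideal is a bivariant theory.

**Lemma 1.** *Let $\mathbb B$ be a bivariant theory. Let $G(X)\subset\mathbb B_*(X)$ be subgroups, stable under confined pushforwards and exterior products, with $1_{pt}\in G(pt)$. Then the stabilizer*

$$\mathbb S(f)=\{s\in\mathbb B(f):\ h^*s\bullet G(Y')\subset G(X')\text{ for every independent base change }h\text{ of }f\}$$

*is the largest subtheory of $\mathbb B$ with covariant part $G$.*

*Proof.* The sets $\mathbb S(f)$ are subgroups, and they contain the units. Let $s,t\in\mathbb S$. The axioms and the convention give

$$\begin{aligned}
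h^*(s\bullet t)\bullet G&=h'^*s\bullet(h^*t\bullet G)\subset h'^*s\bullet G\subset G,\\
h^*(f_*s)\bullet G&=f'_*(h^*s\bullet G)\subset f'_*G\subset G,\\
k^*(h^*s)\bullet G&=(hk)^*s\bullet G\subset G,
\end{aligned}$$

whenever the left sides are defined. So $\mathbb S$ is a subtheory.

Stability under exterior products says that $G\subset\mathbb S_*$. Conversely, if $s\in\mathbb S_*$ then $s=s\bullet1_{pt}\in G$.

If $\mathbb T$ is any subtheory with $\mathbb T_*=G$ and $t\in\mathbb T$, then $h^*t\bullet G\subset\mathbb T_*=G$. Hence $\mathbb T\subset\mathbb S$. ∎

*Proof of Theorem A.* Take $\mathbb B=\mathbb F\times\mathbb H$, with componentwise operations, and let $G=\{(\beta,c(\beta))\}$ be the graph of $c$. The hypotheses on $c$ are exactly those of Lemma 1, and (2) says exactly that $(\alpha,b)\in\mathbb S$.

*Existence.* Let $p:\mathbb S\to\mathbb F$ and $q:\mathbb S\to\mathbb H$ be the projections. Then $\widetilde{\mathbb F}=p(\mathbb S)$ and $\mathbb{PH}=q(\mathbb S)$ are bivariant theories. By (2), $b\sim b'$ means $(0,b-b')\in\mathbb S$. Thus $\sim$ is congruence modulo the ideal $q(\ker p)$ of $q(\mathbb S)$. So $\widetilde{\mathbb H}$ is a bivariant theory, and $q$ induces a Grothendieck transformation

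$$\widetilde\gamma:\ \widetilde{\mathbb F}\cong\mathbb S/\ker p\ \longrightarrow\ q(\mathbb S)/q(\ker p)=\widetilde{\mathbb H}.$$

It satisfies $\widetilde\gamma(\alpha)=[b]$ for $(\alpha,b)\in\mathbb S$. Since $\mathbb S_*$ is the graph of $c$, we have $(\ker p)_*=0$, $\widetilde{\mathbb F}_*=\mathbb F_*$, $\widetilde{\mathbb H}_*=\operatorname{im}c$ and $\widetilde\gamma_*=c$.

*Uniqueness.* Let $\delta:\widetilde{\mathbb F}\to\widetilde{\mathbb H}$ be a Grothendieck transformation with covariant part $c$. Then

$$\{(\alpha,b)\in\widetilde{\mathbb F}\times\mathbb{PH}:\ \delta(\alpha)=[b]\}$$

is a subtheory of $\mathbb B$ with covariant part $G$. It therefore lies in $\mathbb S$, so $\delta=\widetilde\gamma$.

*Part 3.* The graph of $\gamma$ is also a subtheory with covariant part $G$, so it too lies in $\mathbb S$. ∎

The projection formula was not used. The proof therefore also covers the weak bivariant theories of [S].

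## 3. Chern classes

We now work with complex analytic or algebraic varieties. Proper maps are confined and all fibre squares are independent. Let $\mathbb F$ be the Fulton–MacPherson theory of constructible functions, or the simple theory in which $\mathbb F(X\to Y)$ consists of all constructible functions on $X$. In both, $\mathbb F_*(X)$ is the group of all constructible functions, and $\alpha\bullet\beta=\alpha\cdot f^*\beta$. Write $\mathbf 1_X\in\mathbb F_*(X)$ for the constant function.

Fix any commutative coefficient ring $A$. Let $\mathbb H$ be bivariant homology [FM, §3.1]:

$$\mathbb H^i(X\to Y)=H^{i+n}(W,W\setminus X),\qquad W=Y\times\mathbb R^n,$$

where $X$ is embedded over $Y$ as a closed subset of $W$. We take $n$ even. Then $\mathbb H_*$ is Borel–Moore homology. By the definition of the product, $b\bullet[Y]$ is the cap product $b\cap[W]$, where $[W]=[Y]\times[\mathbb R^n]$.

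As in [BSY], we use MacPherson's transformation [M]. It is the natural transformation $c_*:\mathbb F_*\to\mathbb H_*$ with

$$c_*(\mathbf 1_X)=c(TX)\cap[X]\quad\text{for smooth }X,$$

and it is unique by resolution of singularities. For $Y$ of pure dimension, $c_*(\mathbf 1_Y)$ is $[Y]$ plus terms of lower even degree.

A *bivariant Chern class* is a Grothendieck transformation with this normalization, or equivalently with covariant part $c_*$. By Kwieciński [K], $c_*$ commutes with exterior products. Theorem A therefore gives **a unique bivariant Chern class $\widetilde{\mathbb F}\to\widetilde{\mathbb H}$**.

A connected variety $Y$ of dimension $d$ is an *$A$-homology manifold* if, for every $y\in Y$, the group $H_k(Y,Y\setminus y)$ is $A$ for $k=2d$ and zero otherwise. The class $[Y]$ then generates the top group, because that group is free on the $d$-dimensional local branches and $[Y]$ is their sum.

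**Theorem B** ([BSY, Corollary 3.7]). *Let $Y$ be a variety whose connected components are $A$-homology manifolds, and let $f:X\to Y$ be any morphism. Then $\bullet[Y]:\mathbb H(f)\to\mathbb H_*(X)$ is bijective, and the class $c^*(Y)\in H^*(Y)$ defined by $c^*(Y)\cap[Y]=c_*(\mathbf 1_Y)$ is invertible. Every bivariant Chern class $\gamma:\mathbb F\to\mathbb H$ satisfies*

$$\gamma(\alpha)\bullet[Y]=f^*c^*(Y)^{-1}\cap c_*(\alpha)\qquad(\alpha\in\mathbb F(f)).$$

*In particular, $\gamma$ is uniquely determined on $\mathbb F(f)$.*

We need classical Alexander duality, and include its proof.

**Lemma 2.** *Let $W$ be a finite-dimensional, locally finite polyhedron. Suppose that $\theta\in H_m^{BM}(W)$ maps to a basis of $H_*(W,W\setminus w)$ for every $w\in W$. Then*

$$\cap\,\theta:\ H^i(W,W\setminus X)\to H^{BM}_{m-i}(X)$$

*is bijective for every closed $X\subset W$.*

*Proof.* Call an open set $U$ *good* if $\cap\,\theta|_U:H^i(U)\to H^{BM}_{m-i}(U)$ is bijective for all $i$. Cap products commute, up to sign, with the long exact sequences of $X\subset W$ and with Mayer–Vietoris sequences. By the five lemma it suffices to show that $W$ and $W\setminus X$ are good.

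Let $U$ be either set. It is open in a polyhedron, so we may triangulate it. The open star of a simplex is an open cone, with vertex $w$ say. Its cohomology is $A\cdot1$ and its Borel–Moore homology is $H_*(W,W\setminus w)=A\cdot\theta$. So open stars, and disjoint unions of them, are good.

In the barycentric subdivision, let $U_k$ be the union of the open stars of the barycentres of the original $k$-simplices. The finitely many sets $U_k$ cover $U$. Every intersection of one or more of them is a disjoint union of open stars, hence good. By Mayer–Vietoris, the five lemma and induction on the number of sets, $U$ is good. ∎

*Proof of Theorem B.* We may assume that $Y$ is connected. Varieties are triangulable, so Lemma 2 applies to $W=Y\times\mathbb R^n$ and $\theta=[W]$. Thus $\bullet[Y]$ is bijective.

Taking $f=\mathrm{id}_Y$ defines $u=c^*(Y)$. It equals $1$ plus terms of positive even degree, so it is invertible and commutes with all classes under cup product. Finally,

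$$c_*(\alpha)=\gamma(\alpha\bullet\mathbf 1_Y)=\gamma(\alpha)\bullet u\bullet[Y]=f^*u\cap\bigl(\gamma(\alpha)\bullet[Y]\bigr).\qquad∎$$

This last cancellation is the known argument of [Y1], [S] and [BSY].

## 4. Two examples

These examples are not used in the proofs. They show that the convention and the quotient in Theorem A are both needed.

**Example 1: the convention cannot be omitted.** Take the ordered set $0<1<2<3<4=pt$ as a category, with only identities confined. Declare all fibre squares independent except the non-identity base changes of $1\to2$ and $2\to3$. These two arrows are indecomposable, so this class is closed under both compositions of squares. It also contains the identity squares, as [FM] requires.

Put $\mathbb F(i\to j)=\mathbb Z$, except that $\mathbb F(i\to4)=0$ for $i=1,2,3$. Put $\mathbb H(i\to j)=\mathbb Z$ if $i=0$ or $i=j$, and $0$ otherwise. Products are multiplication and pullbacks are inclusions. Then $\mathbb H\subset\mathbb F$ are bivariant theories with $\mathbb H_*=\mathbb F_*$. Take $c=\mathrm{id}$.

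The elements $1\in\mathbb F(1\to2)$ and $1\in\mathbb F(2\to3)$ lie in $\widetilde{\mathbb F}$, because $\mathbb F_*(2)=\mathbb F_*(3)=0$. Their product does not. Its only possible pseudo-bivariant class is $0$, and (2) fails for $h:0\to3$ and $\beta=1$.

**Example 2: the relation $\sim$ is not equality.** Work with algebraic varieties, $c=c_*$ and $A=\mathbb Z$. Let $Y$ be a nodal cubic and let $0\ne\omega\in H^1(Y)\cong\mathbb Z$. Every morphism from a smooth connected variety to $Y$ factors through the normalization $\mathbb P^1$, so it pulls $\omega$ back to zero.

For any $h:Y'\to Y$, the group $\mathbb F_*(Y')$ is generated by the functions $\pi_*\mathbf 1_Z$, with $Z$ smooth and connected and $\pi:Z\to Y'$ proper. For these,

$$h^*\omega\cap c_*(\pi_*\mathbf 1_Z)=\pi_*\bigl((h\pi)^*\omega\cap c_*(\mathbf 1_Z)\bigr)=0.$$

So $\omega$ is a nonzero pseudo-bivariant class of $0\in\mathbb F(\mathrm{id}_Y)$. In particular, the vanishing statement proposed in [BSY, Remark 3.3] fails. This does not decide whether a bivariant Chern class $\mathbb F\to\mathbb H$ is unique over arbitrary targets, which [BSY] also leaves open.
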